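\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Example*}{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\KI}{K_\infty}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
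\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ut}{\underline{t}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\title{The Carlitz exponential over Tate algebras: Pellarin's conjecture, algebraic independence and zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:}
In 2017, Pellarin proposed an operator-theoretic version of Schanuel's conjecture for the Carlitz exponential acting on Tate algebras. We show that it is false, over every finite field and for any positive number of variables. There are arbitrarily many linearly independent functions such that, among them and their exponentials, no two are independent in his sense. The obstruction is a second Frobenius, which acts on the variables and commutes with the exponential. We then prove that the theorems of Lindemann--Weierstrass and of Papanikolas do hold over Tate algebras, for algebraic functions and more generally for solutions of linear Frobenius difference equations. In both cases we give an exact criterion for independence in Pellarin's sense. As an application, his non-Eulerian zeta values of weight one satisfy no algebraic difference relation.
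\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
\subsection*{Motivations}
Let $q=p^e$ be a prime power, $A=\bF_q[\theta]$, $K=\bF_q(\theta)$ and $\KI=\bF_q(\!(1/\theta)\!)$. Write $\CI$ for the completed algebraic closure of $\KI$, with $|\theta|=q$, and $\Kb$ for the algebraic closure of $K$ in it. With $\tau(z)=z^q$, the \emph{Carlitz exponential} is the entire function
\begin{equation}\label{eq:exp}
\exp_C(z)=\sum_{k\geq 0}\frac{\tau^k(z)}{D_k},\qquad D_k=\prod_{j=0}^{k-1}\bigl(\theta^{q^k}-\theta^{q^j}\bigr).
\end{equation}
Its kernel is $\tpi A$, where $\tpi=-(-\theta)^{q/(q-1)}\prod_{i\geq 1}(1-\theta^{1-q^i})^{-1}$. Denis \cite{denis} formulated the analogue of Schanuel's conjecture for this function: if $u_1,\ldots,u_n\in\CI$ are linearly independent over $K$, then the $u_i$ and $\exp_C(u_i)$ generate a field of transcendence degree at least $n$ over $K$. Two cases are classical. For algebraic $u_i$ it is the Lindemann--Weierstrass theorem of Thiery \cite{thiery}. For algebraic $\exp_C(u_i)$ it is a theorem of Papanikolas \cite{papanikolas}, based on the criterion of Anderson--Brownawell--Papanikolas \cite{abp}; see \cite{denis-log,estienne} for an approach by Mahler's method. A functional analogue of Denis's conjecture was recently obtained by Kowalski \cite{kowalski}.

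The same function acts on the Tate algebra $\bT_s=\CI\langle \ut\rangle$ in variables $\ut=(t_1,\ldots,t_s)$, if $\tau$ raises the coefficients to the $q$th power and fixes the $t_i$. This extension is of arithmetic interest. For $\Sigma\subseteq\{1,\ldots,s\}$, consider \emph{Pellarin's zeta value} \cite{pellarin-annals,ap14} and the product of \emph{Anderson--Thakur functions}
\[
\zeta_A(1;\Sigma)=\sum_{a\in A\text{ monic}}\frac{\prod_{i\in\Sigma}a(t_i)}{a},\qquad
\omega_\Sigma=\prod_{i\in\Sigma}\Bigl((-\theta)^{\frac1{q-1}}\prod_{k\geq0}\bigl(1-t_i\theta^{-q^k}\bigr)^{-1}\Bigr).
\]
Angl\`es, Pellarin and Tavares Ribeiro \cite{apt16,apt18} proved that
\begin{equation}\label{eq:apt}
\exp_C\bigl(\zeta_A(1;\Sigma)\,\omega_\Sigma\bigr)\in A[\ut]\,\omega_\Sigma .
\end{equation}
Since $\tau(\omega_\Sigma)=\prod_{i\in\Sigma}(t_i-\theta)\cdot\omega_\Sigma$, these zeta values are essentially logarithms of solutions of difference equations.

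To understand what \eqref{eq:apt} means for transcendence, Pellarin \cite{pellarin} stated two conjectures.\footnote{Statement numbers in \cite{pellarin} refer to the arXiv version.} From now on $s\geq 1$, and we put
\[
F=\bF_q(\ut),\qquad K_s=\bF_p(\theta,\ut).
\]
The conjectures are set in the field $\bK$ of Hahn series $\sum_i c_i\theta^{-i}$ with rational exponents and coefficients in $\Fb(\ut)$, which contains $\bT_s$. It has an automorphism $\mu$ which fixes the $t_i$ and raises $\theta$ and the elements of $\Fb$ to the $p$th power, term by term. We have $\tau=\mu^e$, and \eqref{eq:exp} converges on $\bK$.

\begin{Conjecture}[{\cite[Conj.~8]{pellarin}}]\label{conj:weak}
If $f_1,\ldots,f_n\in\bK$ are linearly independent over $F(\theta)$, then $n$ of the $2n$ elements $f_i$, $\exp_C(f_i)$ are algebraically independent over $K_s$.
\end{Conjecture}

This statement is blind to difference equations. To take them into account one uses \emph{$\mu$-polynomials}, that is, polynomials in the symbols $\mu^j(X_i)$ with $j\geq0$. A family is \emph{transformally independent} over a field if it is a zero of no non-zero $\mu$-polynomial over that field. This is too much to ask in general, because every $c\in\CI$ satisfies $\mu(c)=c^p$. Pellarin therefore discards the equations which, like this one, hold on a whole analytic family.

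\begin{Definition}[\cite{pellarin}]\label{def:regular}
Let $P$ be a $\mu$-polynomial in $X_1,\ldots,X_n$, and let $D$ be the closed unit disc of $\CI$. A \emph{family of zeros} of $P$ is a vector $W\in\bK\langle z_1,\ldots,z_n\rangle^n$ of restricted power series with $P(W(z))=0$ for all $z\in D^n$. A non-zero $P$ is \emph{analytically critical} if it has a family of zeros whose Jacobian has rank $n$ everywhere on $D^n$, and \emph{analytically regular} otherwise. Elements $y_1,\ldots,y_n\in\bK$ are \emph{regularly independent} if they are not a zero of an analytically regular $\mu$-polynomial with coefficients in $K_s$.
\end{Definition}

The main conjecture of \cite{pellarin}, called there the operator-theoretic generalization of the Denis--Schanuel conjecture, is the following strengthening of Conjecture \ref{conj:weak}.

\begin{Conjecture}[{\cite[Conj.~18]{pellarin}}]\label{conj:main}
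If $f_1,\ldots,f_n\in\bK$ are linearly independent over $F(\theta)$, then $n$ of the $2n$ elements $f_i$, $\exp_C(f_i)$ are regularly independent.
\end{Conjecture}

To our knowledge, this conjecture had been neither proved nor refuted, and even Conjecture \ref{conj:weak} was not known for algebraic $f_i$ or for algebraic $\exp_C(f_i)$.

\subsection*{Results}
We first settle Conjecture \ref{conj:main} in the negative.

\begin{MainTheorem}\label{thm:A}
Let $\xi=\sum_{k\geq0}\theta^{-k}t_1^{p^k}\in\bT_s$, and put $f_j=\tpi\xi^j$ for $j\geq 0$. The $f_j$ are linearly independent over $F(\theta)$, but no family of two or more of the elements $f_j$, $\exp_C(f_j)$ is regularly independent. Hence Conjecture \ref{conj:main} is false for all $q$, all $s\geq1$ and all $n\geq2$.
\end{MainTheorem}

\begin{Example*}
Take $n=2$. Then $\exp_C(f_0)=0$, while $\exp_C(f_1)=\sum_k\exp_C(\tpi/\theta^k)t_1^{p^k}$ and the pair $(f_0,f_1)$ are zeros of the analytically regular $\mu$-polynomials
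\[
X^p-\theta^p\mu(X)-\mu^{e+1}(X)\quad\text{and}\quad X_2^p\,\mu(X_1)-\theta^pX_1^p\bigl(\mu(X_2)-t_1\mu(X_1)\bigr).
\]
\end{Example*}

The source of these examples is the $\CI$-linear endomorphism $\varphi$ of $\bK$ given by $t_i\mapsto t_i^p$. It commutes with $\exp_C$. Since $\mu\varphi$ is the $p$th power map, every equation in $\varphi$ can be rewritten as an equation in $\mu$. The relevant linear relations therefore have coefficients in the skew polynomial ring
\[
\cD=F(\theta)[\varphi],
\]
whereas Conjecture \ref{conj:main} only excludes those with coefficients in $F(\theta)$.

Next we prove Conjecture \ref{conj:weak} in the two classical cases. We do so for a class large enough to include the right-hand side of \eqref{eq:apt}.

\begin{Definition}\label{def:H}
Let $\bL\subset\bK$ be the completion of the fraction field of $\bT_s$, and let $\cA$ be the algebraic closure of $F(\theta)$ in $\bL$. We denote by $\cH$ the set of $g\in\bL$ such that the $\tau^j(g)$, $j\geq0$, span a finite-dimensional $\cA$-vector space.
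\end{Definition}

The set $\cH$ is a ring. It contains the $\omega_\Sigma$ and every element of $\bK$ which is algebraic over $K_s$ (Section \ref{sec:tools}).

\begin{MainTheorem}\label{thm:B}
If $f_1,\ldots,f_n\in\cH$ are linearly independent over $F(\theta)$, then $\exp_C(f_1),\ldots,\exp_C(f_n)$ are algebraically independent over $\cH$.
\end{MainTheorem}

\begin{MainTheorem}\label{thm:C}
If $f_1,\ldots,f_n\in\bK$ are linearly independent over $F(\theta)$ and $\exp_C(f_i)\in\cH$ for all $i$, then $f_1,\ldots,f_n$ are algebraically independent over $\cH$.
\end{MainTheorem}

Theorem \ref{thm:B} is deduced from Thiery's theorem and a functional independence statement. Theorem \ref{thm:C} rests on a several-variable form of Papanikolas' theorem on values of solutions of difference systems (Theorem \ref{thm:values}), which we prove from scratch.

In these two situations we can decide regular independence exactly. For $f=(f_1,\ldots,f_n)\in\bK^n$, set
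\[
\Sol(f)=\Bigl\{h\in\bK^n\ \Big|\ \sum_iB_ih_i=0\text{ for all }B\in\cD^n\text{ with }\sum_iB_if_i=0\Bigr\}.
\]
This is a $\CI$-vector space. Let $r(f)$ be the dimension of its $\bK$-span.

\begin{MainTheorem}\label{thm:D}
Put $y_i=\exp_C(f_i)$ in the situation of Theorem \ref{thm:B}, and $y_i=f_i$ in that of Theorem \ref{thm:C}. Then $y_1,\ldots,y_n$ are regularly independent if and only if $r(f)=n$.
\end{MainTheorem}

For the zeta values that motivated the conjectures, we obtain more than regular independence.

\begin{Corollary*}
The elements $\zeta_A(1;\Sigma)$, for $\Sigma\neq\emptyset$ with $|\Sigma|\not\equiv1\pmod{q-1}$, are transformally independent over the field generated by $\cH$ and $\tpi$.
\end{Corollary*}

The conditions on $\Sigma$ are necessary. Indeed $\zeta_A(1;\emptyset)\in\CI$, and in the Eulerian case $|\Sigma|\equiv1\pmod{q-1}$ one has $\zeta_A(1;\Sigma)\in F(\theta)\tpi/\omega_\Sigma$ by \cite{pellarin-annals,ap14}.

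\begin{Remark}
We do not prove Conjecture \ref{conj:weak} in general, and Theorem \ref{thm:A} does not contradict it. As for Conjecture \ref{conj:main}, one may ask whether it becomes true when the conclusion is weakened from $n$ elements to $r(f)$ elements. One has $r(f)=n$ for linearly independent constants, and $r(f)=1$ for $f=(\tpi,\tpi\xi,\ldots,\tpi\xi^{n-1})$.
\end{Remark}

\section{Tools and notations}\label{sec:tools}
\subsection{Notation}
We write $\norm{\cdot}$ for the absolute value of $\bK$, which restricts to the Gauss norm on $\bT_s$. Real logarithms are to base $q$. Maps such as $\tau$ or $\exp_C$ are applied to vectors and matrices entry by entry. The Carlitz module is the $F$-algebra homomorphism $a\mapsto C_a$ on $F[\theta]$ with $C_\theta=\theta+\tau$. We have $\exp_C(af)=C_a(\exp_Cf)$, and the kernel of $\exp_C$ on $\bK$ is $\tpi F[\theta]$ \cite[Prop.~7]{pellarin}.

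Let $(b_\nu)$ be any $\bF_q$-basis of $F$. It is an $\Fb$-basis of the residue field $\Fb(\ut)=\Fb\otimes F$, so it is orthonormal over $\CI$. Its closed span is a ring. Every non-zero polynomial is invertible in this ring, because a polynomial of norm $1$ is at distance $<1$ from a non-zero element of $\Fb[\ut]$. Hence
\begin{equation}\label{eq:basis}
\bL=\Bigl\{\sum_\nu c_\nu b_\nu\ \Big|\ c_\nu\in\CI,\ c_\nu\to0\Bigr\},
\end{equation}
and $\tau$ and $\exp_C$ act on each coordinate $c_\nu$ separately. We record four facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The map $\tau$ is an automorphism of $\bL$ with fixed field $F$, and $\norm{\tau f}=\norm f^q$.
\item\label{L2} The map $\exp_C$ sends $\bL$ onto $\bL$. Hence $f\in\bK$ lies in $\bL$ as soon as $\exp_C(f)$ does. If $u\in\bL$ and $\norm u<|\tpi|$, then $g=\exp_C(u)$ has norm $\norm u$, and
\[
u=\sum_{k\geq0}\frac{\tau^k(g)}{(\theta-\theta^q)\cdots(\theta-\theta^{q^k})}.
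\]
\item\label{L3} The variables $\ut$ form a $p$-basis of $\bL$. Consequently $\bL$ is separable over $F(\theta^{1/p^\infty})$, which has the same $p$-basis.
\item\label{L4} The field $\bL$ is algebraically closed in $\bK$.
\end{enumerate}
The first two follow from \eqref{eq:basis} and the corresponding facts in $\CI$. For \ref{L3}, apply \eqref{eq:basis} to the basis formed by the $t_1^{a_1}\cdots t_s^{a_s}\varphi(b_\nu)$ with $0\leq a_i<p$, and note that $\varphi(\bL)=\bL^p$. For \ref{L4}, the stability theorem of Grauert and Remmert \cite[\S5.3.2 and \S3.6.2]{bgr} says that finite extensions of $\bL$ have no defect, while $\bK$ has the same value group and residue field as $\bL$.

\subsection{The second Frobenius}
The endomorphism $\varphi$ substitutes $t_i^p$ for $t_i$ in each coefficient of a Hahn series. It is an isometry, and
\begin{equation}\label{eq:muphi}
\mu\varphi(f)=\varphi\mu(f)=f^p .
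\end{equation}
For $B=\sum_ja_j\varphi^j$ with $a_j\in F[\theta]$, put $C_B=\sum_jC_{a_j}\varphi^j$. Then $\exp_C(Bf)=C_B(\exp_Cf)$.

Let $B=(B_1,\ldots,B_n)$ be a vector of such operators, of degree at most $J$ in $\varphi$. By \eqref{eq:muphi} we may read $\mu^J\varphi^j(X)$ as $\mu^{J-j}(X)^{p^j}$. We thus obtain two $\mu$-polynomials
\[
L_B=\mu^J\Bigl(\sum_iB_iX_i\Bigr),\qquad E_B=\mu^J\Bigl(\sum_iC_{B_i}X_i\Bigr).
\]
Their coefficients lie in $K_s$ if those of the $B_i$ do.

A restricted power series over $\bK$ which vanishes on $D^n$ is zero, by Strassmann's theorem applied to one variable at a time. Extend $\mu$ and $\varphi$ to $\bK\langle z_1,\ldots,z_n\rangle$ by $\mu(z_l)=z_l^p$ and $\varphi(z_l)=z_l$. Then \eqref{eq:muphi} still holds, and $W$ is a family of zeros of $P$ if and only if $P(W)=0$ as a series. We call the coefficients of $z_1,\ldots,z_n$ in $W$ its \emph{tangent vectors}.

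\begin{Lemma}\label{lem:tangent}
\begin{enumerate}[label=$(\arabic*)$]
\item If the tangent vectors of every family of zeros of $P$ are linearly dependent over $\bK$, then $P$ is non-zero and analytically regular.
\item Every tangent vector $h$ of a family of zeros of $L_B$ or of $E_B$ satisfies $\sum_iB_ih_i=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $P=0$, then $W(z)=z$ is a family of zeros. The rest of (1) follows by looking at the Jacobian at $z=0$. For (2), injectivity of $\mu$ gives $\sum_iB_iW_i=0$ or $\sum_iC_{B_i}W_i=0$. A series in the image of $\tau$ has no term of degree one, and $C_a=a+(\text{terms in }\tau)$. So in both cases the terms of degree one give the claim.
\end{proof}

\subsection{The ring $\cH$}
The set $\cH$ is an $\cA$-algebra, stable under $\mu$ and $\varphi$. Any finite subset of $\cH$ lies in a finite-dimensional $\tau$-stable $\cA$-subspace. Since $\tau$ is bijective on $\cA$, it takes a basis $\psi$ of such a subspace to another basis. Viewing $\psi$ as a column, we get
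\begin{equation}\label{eq:psi}
\psi=\Theta\,\tau(\psi)\qquad\text{with $\Theta$ an invertible matrix over $\cA$.}
\end{equation}

For a complete subfield $E_0$ of $\CI$ containing $\KI$ and an $\bF_q$-subalgebra $R$ of $F$, let $E_0\hot R$ be the closure of $E_0\otimes_{\bF_q}R$ in $\bL$. When $R$ is finitely generated, each maximal ideal $\fm$ of $R$ gives a continuous ring homomorphism
\[
\CI\hot R\longrightarrow\CI\otimes R/\fm,\qquad f\longmapsto f_\fm,
\]
which commutes with $\tau$ and $\exp_C$. This is the evaluation at roots of unity which is used throughout \cite{ap14,apt16}. If $f_\fm=0$ for all $\fm$, then $f=0$. Indeed, an element of norm $1$ reduces to a non-zero element of the domain $\Fb\otimes R$, and this does not vanish at every closed point.

\begin{Lemma}\label{lem:model}
Given finitely many elements of $\cH$, there are a finite extension $E_0$ of $\KI$ and a ring $R=\bF_q[\ut][1/a]$, with $a\in\bF_q[\ut]$ non-zero, such that each given element $g$ lies in $E_0\hot R$ and satisfies $g_\fm\in\Kb\otimes R/\fm$ for all $\fm$.
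\end{Lemma}
\begin{proof}
Call such a ring $E_0\hot R$ a \emph{model}. If $E_0=\bF_{q^m}(\!(\varpi)\!)$, the model is $(\bF_{q^m}\otimes R)(\!(\varpi)\!)$. Any non-zero element of it becomes invertible after enlarging $R$. So the union $\cU$ of all models is a dense subfield of $\bL$.

Let $\gamma\in\cA$. By \ref{L3}, it is a simple root of a polynomial $U$ with coefficients in $\Kb[\ut]$. If $\gamma_0\in\cU$ is close to $\gamma$, the sequence $\gamma_{j+1}=\gamma_j-U(\gamma_j)/U'(\gamma_0)$ stays in one model and converges to $\gamma$. Thus $\gamma\in\cU$. Once the leading coefficient of $U$ is a unit of the model, every $\gamma_\fm$ lies in $\Kb\otimes R/\fm$.

It remains to treat a vector $\psi$ as in \eqref{eq:psi}. If $\psi_0$ has entries in $\cU$ and is close to $\psi$, the sequence $\psi_{j+1}=\Theta\tau(\psi_j)$ stays in one model and converges to $\psi$. Let $\fm$ have degree $d$. Then $\tau^d$ is the $q^d$th power map on $\CI\otimes R/\fm\cong\CI^d$. Iterating \eqref{eq:psi} shows that each of the $d$ components $v$ of $\psi_\fm$ solves a system $v=Mv^{(q^d)}$. Here $v^{(q^d)}$ is the entrywise power and $M$ has entries in $\Kb$. The Jacobian of this system is the identity, so its solutions are algebraic.
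\end{proof}

\section{The counterexample}
This section contains the proof of Theorem \ref{thm:A}. Everything follows from the equation
\begin{equation}\label{eq:xi}
\varphi(\xi)=\theta(\xi-t_1),
\end{equation}
together with the fact that $\varphi$ is an isometry while $|\theta|>1$.

\begin{Lemma}\label{lem:xi-transcendental}
The series $\xi$ is transcendental over $F(\theta)$.
\end{Lemma}
\begin{proof}
Otherwise let $U$ be its minimal polynomial, of degree $m$. Write $U^\varphi$ for the polynomial obtained by applying $\varphi$ to the coefficients. By \eqref{eq:xi} and minimality, $U^\varphi(\theta(X-t_1))=\theta^mU(X)$. Put $U(\xi+Z)=\sum_iv_iZ^i$. The previous identity gives $\theta^i\varphi(v_i)=\theta^mv_i$, so $v_i=0$ for $i<m$ by comparing norms. Thus $U=(X-\xi)^m$. It follows that $m$ is a power of $p$ and that $\xi^m=\sum_k\theta^{-km}t_1^{mp^k}$ is rational. This is impossible, as the series has arbitrarily long gaps and is not a polynomial.
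\end{proof}

\begin{Lemma}\label{lem:injective}
For every $j\geq0$, there is $B_j\in\bF_p[\theta,t_1][\varphi]$ which is injective on $\bK$ and satisfies $B_j\xi^j\in\bF_p[\theta,t_1]$.
\end{Lemma}
\begin{proof}
We prove the same for $U(\xi)$, where $U$ is any polynomial over $\bF_p[\theta,t_1]$, by induction on $m=\deg U$. If $m\leq0$, take the identity. If $m\geq1$, let $b$ be the leading coefficient of $U$, and put $B=b\varphi-\theta^m\varphi(b)$. For $h\neq0$ we have $\norm{b\varphi(h)}<\norm{\theta^m\varphi(b)h}$, so $B$ is injective. By \eqref{eq:xi},
\[
B\,U(\xi)=b\,U^\varphi(\theta(\xi-t_1))-\theta^m\varphi(b)\,U(\xi)
\]
is a polynomial in $\xi$ of degree $<m$. Compose $B$ with the operator that the induction hypothesis provides for this polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Linear independence follows from Lemma \ref{lem:xi-transcendental}. Let $(y_1,\ldots,y_n)$, with $n\geq2$, be a family chosen among the $f_j$ and $\exp_C(f_j)$.

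Suppose first that it contains an exponential, say $y_1=\exp_C(f_j)$. The element $B_jf_j=\tpi B_j\xi^j$ lies in the kernel of $\exp_C$. Hence $y$ is a zero of $E_B$, where $B=(B_j,0,\ldots,0)$. Since $B_j$ is injective, Lemma \ref{lem:tangent} shows that all tangent vectors of families of zeros of $E_B$ have first coordinate $0$. So $E_B$ is analytically regular.

Otherwise we may assume that $y_1=f_i$ and $y_2=f_{i+m}$ with $m\geq1$. Let $J$ be the degree of $B_m$ in $\varphi$. The $\mu$-polynomial $Q(X)=\mu^J(B_mX-B_m\xi^m)$ has coefficients in $K_s$, and its only zero in $\bK$ is $\xi^m$. Therefore
\[
P=\bigl(X_1\,\mu(X_1)\cdots\mu^J(X_1)\bigr)^{p^J}\,Q(X_2/X_1)
\]
is a $\mu$-polynomial over $K_s$ which vanishes at $y$. Any family of zeros $W$ of $P$ satisfies $W_1(W_2-\xi^mW_1)=0$ on $D^n$, and hence as a series. So $W_1=0$ or $W_2=\xi^mW_1$. In either case the tangent vectors lie in a hyperplane, and $P$ is analytically regular by Lemma \ref{lem:tangent}.
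\end{proof}

\begin{Remark}
Each $\exp_C(f_j)$ is a zero of an analytically regular $\mu$-polynomial in one variable, and yet $f_0f_2=f_1^2$. Theorem \ref{thm:C} therefore fails if $\cH$ is replaced, in its hypothesis, by the set of all such zeros.
\end{Remark}

\section{Algebraic independence of exponentials}
The proof of Theorem \ref{thm:B} has two steps. We first show that a relation among the $\exp_C(f_i)$ persists when all the $f_i$ are multiplied by the same $z\in\CI$. We then determine the relations among the resulting functions of $z$.

\subsection{From values to functions}
The arithmetic input is the following result.

\begin{Theorem*}[Thiery \cite{thiery}]
If $\alpha_1,\ldots,\alpha_r\in\Kb$ are linearly independent over $K$, then $\exp_C(\alpha_1),\ldots,\exp_C(\alpha_r)$ are algebraically independent over $\Kb$.
\end{Theorem*}

\begin{Proposition}\label{prop:dilate}
Let $w\in\cH^m$ and $P\in\cH[X_1,\ldots,X_m]$. If $P(\exp_Cw)=0$, then $P(\exp_C(zw))=0$ for all $z\in\CI$.
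\end{Proposition}
\begin{proof}
Apply Lemma \ref{lem:model} to the $w_i$ and the coefficients of $P$, and fix $\fm$. Expand the $(w_i)_\fm$ in an $\bF_q$-basis of $R/\fm$. Their coordinates generate a finitely generated $A$-submodule of $\Kb$. This module is free; let $\alpha_1,\ldots,\alpha_r$ be a basis. Using $\exp_C(az)=C_a(\exp_Cz)$, we find a vector $Q$ of polynomials over $K\otimes R/\fm$ with
\[
\exp_C(zw)_\fm=Q\bigl(\exp_C(z\alpha_1),\ldots,\exp_C(z\alpha_r)\bigr)\qquad\text{for all }z\in\CI .
\]
The polynomial $P_\fm\circ Q$ has coefficients in $\Kb\otimes R/\fm$ and vanishes at $(\exp_C\alpha_j)_j$. By Thiery's theorem it is zero. Hence $P(\exp_C(zw))_\fm=0$ for all $z$. As $\fm$ was arbitrary, the result follows.
\end{proof}

\subsection{Relations among the functions}
Let $\bK^a$ be an algebraic closure of $\bK$. For $w\in\bL^m$, denote by $\cG(w)$ the Zariski closure of $\{\exp_C(zw)\mid z\in\CI\}$ in $\bG_a^m$ over $\bK^a$.

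\begin{Proposition}\label{prop:closure}
\begin{enumerate}[label=$(\arabic*)$]
\item If the $w_i$ are linearly independent over $F(\theta)$, then $\cG(w)=\bG_a^m$.
\item For any $w$, we have $\exp_C(\Sol(w))\subseteq\cG(w)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The set $\cG(w)$ is a closed subgroup of $\bG_a^m$, so it is cut out by additive polynomials. It is also stable under $\bF_q^\times$. Splitting the equations according to the characters of $\bF_q^\times$ and extracting $p$-power roots, we see that $\cG(w)$ is cut out by polynomials of the form $\Lambda=\sum_{i,l}c_{il}X_i^{q^l}$.

For such a $\Lambda$ and for $h\in\bK^m$, consider the tensor
\[
T(h)=\sum_{i,l}\bigl(c_{il}\otimes\varphi^{el}(h_i)\bigr)\prod_{j=0}^{l-1}\bigl(1\otimes\theta-\theta^{q^j}\otimes1\bigr)\in\bK^a\otimes_F\bK .
\]
Let $\varepsilon_k(a\otimes b)=a\,\tau^k(b)$. For $k\geq l$ we have
\[
\tau^{k-l}(h_i)^{q^l}=\tau^k\varphi^{el}(h_i),\qquad D_k/D_{k-l}^{q^l}=\prod_{j=0}^{l-1}\bigl(\theta^{q^k}-\theta^{q^j}\bigr),
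\]
and the last product vanishes for $k<l$. Hence
\begin{equation}\label{eq:tensor}
\Lambda(\exp_C(zh))=\sum_{k\geq0}\frac{\varepsilon_k(T(h))}{D_k}\,z^{q^k}\qquad(z\in\CI).
\end{equation}
Suppose that $\Lambda$ vanishes on $\cG(w)$. Then $\varepsilon_k(T(w))=0$ for all $k$. Write $T(w)=\sum_{j=1}^ra_j\otimes v_j$, with $v_j\in\bL$ linearly independent over $F$. By \ref{L1}, the Casorati determinant $\det(\tau^{k-1}v_j)_{1\leq k,j\leq r}$ is non-zero. We conclude that $T(w)=0$.

For (1), suppose that $\Lambda\neq0$. After extracting $q$th roots, we may assume that some $c_{i0}$ is non-zero. The image of $T(w)$ in $\bK^a\otimes_{F(\theta)}\bK$ is $\sum_ic_{i0}\otimes w_i$. Its vanishing contradicts the linear independence of the $w_i$.

For (2), let $h\in\Sol(w)$. There is a $\cD$-linear map $\sum_i\cD w_i\to\bK$ which sends $w_i$ to $h_i$. Applying it to the second factor of $T(w)=0$ gives $T(h)=0$. So $\Lambda(\exp_Ch)=0$ by \eqref{eq:tensor}.
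\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A polynomial over $\cH$ which vanishes at $\exp_C(f)$ vanishes on $\cG(f)$, by Proposition \ref{prop:dilate}. It is therefore zero, by Proposition \ref{prop:closure}.
\end{proof}

\section{Algebraic independence of logarithms}
We follow the plan of \cite{papanikolas}. The logarithms are realized as values at $x=\theta$ of entire functions of a new variable $x$, and independence of the functions is transferred to their values.

We let $\tau$ fix $x$. For $G=\sum_ig_ix^i\in\bL[\![x]\!]$ and $\rho\geq0$, put $\norm G_\rho=\sup_i\norm{g_i}q^{i\rho}$. The series $G$ is \emph{entire} if this is finite for all $\rho$. On entire series these norms are multiplicative, and $\norm{\tau G}_\rho=\norm G_{\rho/q}^q$.

\subsection{Values of solutions of difference systems}
\begin{Theorem}\label{thm:values}
Let $Y$ be a column of entire series, and $\Phi$ a square matrix over $\cA[x]$, such that $Y=\Phi\,\tau(Y)$. Assume that $\tau^j(\det\Phi)$ does not vanish at $x=\theta$ for any $j\geq0$. Then
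\[
\trdeg_\cA\cA(Y(\theta))\geq\trdeg_{\cA(x)}\cA(x)(Y).
\]
\end{Theorem}

Without the variables $\ut$, this follows from \cite{abp,papanikolas,chang}. Those results do not apply to $\cA$, on which $\tau$ is not a power map. In particular, the twists of one algebraic function can generate fields of unbounded degree. We construct an auxiliary function instead. Its lower bound comes from a linear relation among its twists, as in \cite{abp}.

\subsubsection*{Preparations}
By \ref{L3}, the entries of $\Phi$ lie in $F(\vartheta,\gamma)[x]$, where $\vartheta=\theta^{1/q^c}$ for some $c\geq0$, and $\gamma\in\cA$ is separable over $F(\vartheta)$ and integral over $F[\vartheta]$. Let $\delta$ be the degree of $\gamma$. Multiplying by the adjugate of $\Phi$ and clearing denominators gives
\[
\beta\,\tau(Y)=MY,
\]
where the scalar $\beta$ and the matrix $M$ are over $F[\vartheta,\gamma][x]$, and no $\tau^j(\beta)$ vanishes at $\theta$. By iteration,
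\begin{equation}\label{eq:iterate}
\beta_k\,\tau^k(Y)=\tau^{k-1}(M)\cdots\tau(M)M\,Y,\qquad\beta_k=\beta\,\tau(\beta)\cdots\tau^{k-1}(\beta).
\end{equation}

By Lemma \ref{lem:model}, $\vartheta$ and $\gamma$ lie in a field $E=E_0\hot F$ with $E_0/\KI$ finite. This field is complete, discretely valued and stable under $\varphi$. After enlarging $E_0$, there is a column $Y_0$ over $E[x]$ so close to $Y$ that the sequence $Y_{j+1}=\Phi\tau(Y_j)$ converges to $Y$ for $\norm\cdot_0$. Thus $Y$ has coefficients in $E$. Let $e_0$ be the ramification index of $E_0/\KI$, and put $\epsilon=1/(3e_0)$.

The function $h(\rho)=\max(0,\log\norm Y_\rho)$ satisfies $h(\rho)\leq q\,h(\rho/q)+O(\rho)$ for $\rho\geq1$. Hence there is $c_0>0$ with
\begin{equation}\label{eq:growth}
h(\rho)\leq c_0\,\rho\,(1+\log\rho)\qquad(\rho\geq1).
\end{equation}

For $\alpha$ algebraic over $F(\vartheta)$, let its \emph{size} be the maximum of $\deg(\alpha)$ over all extensions of $\deg_\vartheta$ to $F(\vartheta,\alpha)$. Sizes are ultrametric under addition and subadditive under multiplication. By Newton polygons, if $\alpha$ has size at most $S$, then $\varphi(\alpha)$ and $\tau(\alpha)$ have size at most $S$ and $qS$ respectively. Put
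\[
\cO_k=F[\vartheta,\gamma,\tau\gamma,\ldots,\tau^k\gamma],\qquad\cO_k'=F[\vartheta,\gamma,\varphi^e\gamma,\ldots,\varphi^{ek}\gamma].
\]
These rings are finite over $F[\vartheta]$. Let $\Delta_k$ and $\Delta_k'$ be their ranks.

\begin{Lemma}\label{lem:count}
There is $c_1>0$ such that, for all $k\geq1$ and $S\geq0$:
\begin{enumerate}[label=$(\arabic*)$]
\item $\tau^k(\cO_k')\subseteq\cO_k$ and $\Delta_k\leq\Delta_k'$;
\item the elements of $\cO_k$ of size at most $S$ form an $F$-vector space of dimension at most $\Delta_k(S+1)$;
\item the elements of $\cO_k'$ of size at most $c_1k$ form an $F$-vector space of dimension at least $k\Delta_k'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\tau^k\varphi^{ej}(\gamma)=(\tau^{k-j}\gamma)^{q^j}$, which gives the inclusion. The element $\tau^{k-j}\gamma$ is separable over $F(\vartheta)$, so it generates the same field as its $q^j$th power. Hence $\tau^k$ takes an $F(\vartheta)$-basis of the fraction field of $\cO_k'$ to a spanning set of that of $\cO_k$. This proves (1).

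Part (2) is the inequality $\dim L(\mathfrak d)\leq\deg\mathfrak d+\dim L(0)$ for an effective divisor $\mathfrak d$ of a function field over $F$. Here $\deg\mathfrak d\leq S\Delta_k$ and $\dim L(0)\leq\Delta_k$.

For (3), choose $\Delta_k'$ monomials in the $\varphi^{ej}\gamma$, with exponents $<\delta$, which are linearly independent over $F[\vartheta]$. They have size $O(k)$. Multiply them by $1,\vartheta,\ldots,\vartheta^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Let $Y_1,\ldots,Y_\nu$ be entries of $Y$ which form a transcendence basis over $\cA(x)$, and suppose that the conclusion fails. Then there is $c_2$ such that, for all $N\geq1$, the monomials of degree at most $N$ in the entries of $Y(\theta)$ generate a free $F[\vartheta]$-module of rank at most $c_2N^{\nu-1}$. Fix $N$ with
\begin{equation}\label{eq:N}
\epsilon N^\nu/\nu!>2c_1c_2N^{\nu-1}.
\end{equation}
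Below, $k$ is a large integer. Implied constants may depend on $N$, but not on $k$.

\emph{The auxiliary function.} Consider the series
\[
G=\sum_{a_1+\cdots+a_\nu\leq N}P_a(x)\,Y_1^{a_1}\cdots Y_\nu^{a_\nu},
\]
where $P_a\in\cO_k'[x]$ has degree at most $\epsilon q^k$ and coefficients of size at most $c_1k$. By Lemma \ref{lem:count} and the choice of $Y_1,\ldots,Y_\nu$, they form an $F$-vector space of dimension at least $(\epsilon N^\nu/\nu!)\,kq^k\Delta_k'$.

By \eqref{eq:iterate}, the value of $\beta_k^N\tau^k(G)$ at $x=\theta$ is a polynomial of degree at most $N$ in the entries of $Y(\theta)$. Its coefficients lie in $\cO_k$ and have size at most $c_1kq^k+O(q^k)$. Express the monomials in a fixed basis of the free module above. We find that these values lie in an $F$-vector space of dimension at most
\[
c_2N^{\nu-1}\Delta_k\bigl(c_1kq^k+O(q^k)\bigr)\leq2c_1c_2N^{\nu-1}\,kq^k\Delta_k'.
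\]
The value depends $F$-linearly on $G$, and $\beta_k(\theta)\neq0$. By \eqref{eq:N}, there is therefore $G\neq0$ with $(\tau^kG)(\theta)=0$. Equivalently, $G(\theta^{1/q^k})=0$.

\emph{Upper bound.} The series $G$ has coefficients in $E$. The minimal polynomial of $\theta^{1/q^k}$ over $E$ is $Q=(x-\theta^{1/q^k})^m$ with $m\leq q^k$. Comparing value groups gives $m\geq q^k/e_0=3\epsilon q^k$. By division with remainder over $E$, we have $G=QH$ with $H$ entire. For $\rho\geq1$ we have $\log\norm Q_0\leq1$, $\log\norm Q_\rho=m\rho$ and $\norm H_0\leq\norm H_\rho$. With \eqref{eq:growth}, this gives
\[
\log\norm G_0\leq1+\log\norm G_\rho-m\rho\leq1+c_1k+\rho\bigl(c_0N(1+\log\rho)-2\epsilon q^k\bigr).
\]
Choose $\rho$ with $c_0N(1+\log\rho)=\epsilon q^k$. For large $k$ we obtain
\begin{equation}\label{eq:upper}
\log\norm G_0\leq-\rho=-q^{\epsilon q^k/(c_0N)-1}.
\end{equation}

\emph{Lower bound.} Let $\ell$ be the number of monomials of degree at most $N$ in the entries of $Y$. Let $\cO''$ be the $F[\vartheta]$-algebra generated by the $\tau^i\varphi^{ej}\gamma$ with $i\leq\ell$ and $j\leq k$. It is finite over $F[\vartheta]$, of rank at most $\delta^{(\ell+1)(k+1)}$. By \eqref{eq:iterate}, the $\ell+1$ series $\beta_i^N\tau^i(G)$, for $0\leq i\leq\ell$, are linear forms over $\cO''[x]$ in these $\ell$ monomials. All the coefficients involved have size $O(k)$. Cramer's rule gives a non-trivial relation
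\[
\sum_{i=0}^\ell R_i\,\tau^i(G)=0,
\]
where the $R_i\in\cO''[x]$ have coefficients of size $O(k)$. Thus $\log\norm{R_i}_0\leq O(k)$. The norm to $F(\vartheta)$ of a non-zero coefficient is a non-zero polynomial, so $\log\norm{R_i}_0\geq-q^{O(k)}$ whenever $R_i\neq0$.

Let $i$ be minimal with $R_i\neq0$. Since $\norm G_0<1$, the relation yields
\[
\norm{R_i}_0\norm G_0^{q^i}\leq\max_j\norm{R_j}_0\cdot\norm G_0^{q^{i+1}}.
\]
Hence $\log\norm G_0\geq-q^{O(k)}$. For large $k$ this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Deformations of logarithms}
We use the series of \cite{abp} and \cite[\S6.1]{papanikolas}, now with coefficients in $\bL$. The entire series
\[
\Omega=(-\theta)^{-q/(q-1)}\prod_{i\geq1}\bigl(1-x\theta^{-q^i}\bigr)
\]
satisfies $\Omega=(x-\theta^q)\tau(\Omega)$ and $\Omega(\theta)=-1/\tpi$. Let $u_1,\ldots,u_m\in\bL$ have norm $<|\tpi|$. Put $g_i=\exp_C(u_i)$ and $\eta_i=\sum_{k\geq0}\tau^k(g_i\Omega)$. For fixed $\rho$ and large $k$, the $k$th term has $\norm\cdot_\rho$-norm $(\norm{g_i}/|\tpi|)^{q^k}$. So $\eta_i$ is entire. By its definition and by \ref{L2},
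\begin{equation}\label{eq:eta}
\eta_i=\tau(\eta_i)+g_i\Omega,\qquad\eta_i(\theta)=-u_i/\tpi .
\end{equation}

\begin{Proposition}\label{prop:functional}
If $\tpi,u_1,\ldots,u_m$ are linearly independent over $F(\theta)$, then $\Omega,\eta_1,\ldots,\eta_m$ are algebraically independent over $\bL(x)$.
\end{Proposition}

The first step of the proof is the classical argument of Ostrowski and Kolchin \cite{kolchin}. The second separates the powers of $\Omega$ in a Laurent expansion, as Gazda and Maurischat do in \cite[\S5.1]{gazda-maurischat}.

\begin{proof}
All our series lie in the field $\bL'$ defined like $\bL$, but with the variables $\ut,x$. By \ref{L1} and \ref{L3}, the fixed field of $\tau$ in $\bL'$ is $F(x)$, and $\ut,x$ is a $p$-basis of each of $F(x)$, $\bL(x)$ and $\bL'$. The series $\Omega$ has infinitely many zeros, so it is transcendental over $\bL(x)$.

Suppose that a non-zero $P\in\bL(x,\Omega)[X_1,\ldots,X_m]$ vanishes at $\eta$. Choose $P$ monic, with the smallest possible leading monomial for a graded monomial order. By \eqref{eq:eta}, the polynomial $P^\tau(X-g\Omega)$ has the same properties, so it equals $P(X)$. Therefore the coefficients of $Q(Z):=P(\eta+Z)$ are fixed by $\tau$, and lie in $F(x)$. In $P(X+Z)-Q(Z)$, the coefficient of each non-constant monomial in $Z$ vanishes at $X=\eta$ and has degree less than $\deg P$. It is thus zero, and
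\[
P(X+Z)=P(X)+Q(Z).
\]
Hence $P=P(0)+Q$, and $Q=\sum_{i,j}a_{ij}Z_i^{p^j}$ is a non-zero additive polynomial over $F(x)$.

The element $V=Q(\eta)=-P(0)$ of $\bL(x,\Omega)$ satisfies $V-\tau(V)=Q(g\Omega)$. Expand $V$ in $\bL(x)(\!(\Omega)\!)$, where $\tau$ preserves each line $\bL(x)\Omega^l$. Fix $j$ such that some $a_{ij}$ is non-zero, and let $v$ be the coefficient of $\Omega^{p^j}$ in $V$. Comparing the terms in $\Omega^{p^j}$ shows that
\[
\sum_ia_{ij}\eta_i^{p^j}-v\,\Omega^{p^j}
\]
is fixed by $\tau$. So it equals some $a\in F(x)$.

The monomials in $\ut,x$ with exponents $<p^j$ form a basis of each of $F(x)$, $\bL(x)$ and $\bL'$ over its subfield of $p^j$th powers. Expand $a_{ij}$, $v$ and $a$ in this basis. Select a monomial which occurs in some $a_{ij}$, take the $p^j$th root of the corresponding component, and clear denominators. We obtain
\[
\sum_{i=1}^ma_i\eta_i-a_0=v'\,\Omega,\qquad a_0,\ldots,a_m\in F[x],\quad v'\in\bL(x),
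\]
with $a_1,\ldots,a_m$ not all zero.

Evaluate this at $x=\theta^{q^k}$, with $k\geq1$ so large that $v'$ has no pole there. The series $\tau^l(\Omega)$ vanishes at this point for $l<k$. So \eqref{eq:eta} gives $\eta_i(\theta^{q^k})=\tau^k(\eta_i(\theta))$. Applying $\tau^{-k}$, we find $\sum_ia_i(\theta)u_i+a_0(\theta)\tpi=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \ref{L2}, the $f_i$ lie in $\bL$. If $g\in\bL$ and $\theta g+\tau(g)\in\cH$, then $g\in\cH$. Hence $\exp_C(f_i/\theta^l)\in\cH$ for all $l\geq0$. The $F(\theta)$-span of $\tpi,f_1,\ldots,f_n$ therefore has a basis $\tpi,u_1,\ldots,u_m$ with $\norm{u_i}<|\tpi|$ and $g_i=\exp_C(u_i)\in\cH$. The $f_i$ are linearly independent linear forms in this basis. So it suffices to show that the basis is algebraically independent over $\cH$.

Let $\psi$ be a basis of any finite-dimensional $\tau$-stable $\cA$-subspace of $\cH$ which contains $1$ and the $g_i$. Put $d=\trdeg_\cA\cA(\psi)$, and let $Y$ be the column $(\psi,\Omega\psi,\eta)$. By \eqref{eq:psi} and \eqref{eq:eta}, we have $Y=\Phi\tau(Y)$, where $\Phi$ is block triangular over $\cA[x]$ with diagonal blocks $\Theta$, $(x-\theta^q)\Theta$ and the identity. Theorem \ref{thm:values} and Proposition \ref{prop:functional} give
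\[
\trdeg_\cA\cA(\psi,\tpi,u_1,\ldots,u_m)\geq\trdeg_{\cA(x)}\cA(x)(Y)=d+m+1 .
\]
Thus $\tpi,u_1,\ldots,u_m$ are algebraically independent over $\cA(\psi)$. Every finite subset of $\cH$ lies in such a field, so the theorem follows.
\end{proof}

\section{Regular independence and zeta values}
\subsection{Proof of Theorem \ref{thm:D}}
The necessity of the condition $r(f)=n$ requires no hypothesis on $f$.

\begin{Proposition}\label{prop:necessary}
If $f\in\bK^n$ and $r(f)<n$, then neither $f$ nor $\exp_C(f)$ is regularly independent.
\end{Proposition}
\begin{proof}
Left ideals of $\cD$ are principal, by Euclidean division. So the module of $\cD$-linear relations among the $f_i$ has finitely many generators $B^{(1)},\ldots,B^{(m)}$. We take them with coefficients in $F[\theta]$. Put $P_j=L_{B^{(j)}}$ in the case of $f$, and $P_j=E_{B^{(j)}}$ in the case of $\exp_C(f)$. Define $Q_0=0$ and $Q_j=Q_{j-1}^p+t_1P_j^p$. Since $t_1$ is not a $p$th power in $\bK$, the zeros of $Q_m$ are the common zeros of the $P_j$. By Lemma \ref{lem:tangent}, the tangent vectors of a family of zeros of $Q_m$ lie in $\Sol(f)$, so they are linearly dependent.

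To obtain coefficients in $K_s$, take the product $Q$ of the conjugates of $Q_m$ under $\operatorname{Gal}(\bF_q/\bF_p)$. Automorphisms of $\Fb$ act isometrically on the domain $\bK\langle z_1,\ldots,z_n\rangle$ and commute with $\mu$. A family of zeros of $Q$ is therefore conjugate to a family of zeros of $Q_m$. So $Q$ is analytically regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
It remains to treat the case $r(f)=n$. Let $P$ be a non-zero $\mu$-polynomial over $K_s$ which vanishes at $y$, and which involves only the $\mu^j(X_i)$ with $j\leq J$. By \eqref{eq:muphi},
\begin{equation}\label{eq:convert}
\varphi^J\mu^j(X_i)=\varphi^{J-j}(X_i)^{p^j}.
\end{equation}
So $\varphi^J(P(X))$ is an ordinary polynomial $P^*$ over $K_s$ in the $\varphi^j(X_i)$, $j\leq J$. Put $w=(\varphi^jf_i)_{i,j}$. For $h\in\Sol(f)$, the vector $w'=(\varphi^jh_i)_{i,j}$ lies in $\Sol(w)$.

In the situation of Theorem \ref{thm:B}, $w$ has entries in $\cH$ and $P^*(\exp_Cw)=0$. Propositions \ref{prop:dilate} and \ref{prop:closure} give $P^*(\exp_Cw')=0$, that is, $P(\exp_Ch)=0$.

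In the situation of Theorem \ref{thm:C}, $\exp_C(w)$ has entries in $\cH$ and $P^*(w)=0$. By that theorem, a maximal $F(\theta)$-linearly independent set of entries of $w$ is algebraically independent. So $P^*$ lies in the ideal generated by the linear relations among the entries of $w$. Hence $P^*(w')=0$, that is, $P(h)=0$.

Now choose $h^{(1)},\ldots,h^{(n)}\in\Sol(f)$ linearly independent over $\bK$. According to the case, $\exp_C(\sum_lz_lh^{(l)})$ or $\sum_lz_lh^{(l)}$ is a family of zeros of $P$. Its Jacobian is the constant invertible matrix $(h_i^{(l)})$. Thus $P$ is analytically critical.
\end{proof}

\subsection{Pellarin's zeta values}
\begin{proof}[Proof of the Corollary]
Let $\Sigma$ run over the sets in the statement, and put $f_\Sigma=\zeta_A(1;\Sigma)\omega_\Sigma$. By \eqref{eq:apt}, the exponentials of the $\varphi^j(f_\Sigma)$ lie in $\cH$. We claim that $\tpi$ and the $\varphi^j(f_\Sigma)$, $j\geq0$, are linearly independent over $F(\theta)$.

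First, the $\varphi^j(\omega_\Sigma)$ are linearly independent over $F(\theta)$. Indeed, $\tau$ multiplies each of them by an element of $F(\theta)^\times$. Comparing a shortest relation with its image under $\tau$, and using \ref{L1}, we would find that two of them have a quotient in $F(\theta)$. But $\varphi^j(\omega_\Sigma)$ is meromorphic on $\CI^s$ without zeros, and its poles are the hyperplanes $t_i=\theta^{q^k/p^j}$ for $i\in\Sigma$ and $k\geq0$, each of order $p^j$. So such a quotient has infinitely many components in its divisor, and is not rational.

Suppose now that $\sum a_{j,\Sigma}\varphi^j(f_\Sigma)\in\tpi F[\theta]$, with $a_{j,\Sigma}\in F[\theta]$. Apply $\exp_C$. By \eqref{eq:apt}, the term of index $(j,\Sigma)$ is sent into $F[\theta]\varphi^j(\omega_\Sigma)$. So each term is sent to zero, which means that $a_{j,\Sigma}\varphi^j(f_\Sigma)\in\tpi F[\theta]$. We have $\log\norm{f_\Sigma}=|\Sigma|/(q-1)$ and $\log|\tpi|=q/(q-1)$, and these numbers are not congruent modulo $\mathbb Z$. Hence $a_{j,\Sigma}=0$, which proves the claim.

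By Theorem \ref{thm:C}, the $\varphi^j(f_\Sigma)$ are algebraically independent over the field generated by $\cH$ and $\tpi$. This field is stable under $\varphi$ and contains the $\omega_\Sigma$. So the $\varphi^j(\zeta_A(1;\Sigma))$ are algebraically independent over it as well. By \eqref{eq:convert}, the same holds for the $\mu^j(\zeta_A(1;\Sigma))$.
\end{proof}

\end{document}
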